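\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Lw}{L^1(G,\omega)}

\begin{document}

\title[Beurling algebras on IN groups]{A short proof of non-weak amenability for Beurling algebras on IN groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shepelska and Zhang proved that the Beurling algebra $L^1(G,\omega)$ of an IN group is not weakly amenable if some non-zero continuous homomorphism $\Phi:G\to\bC$ is dominated by a multiple of $\omega(x)\omega(x^{-1})$. We give a short, self-contained proof. The derivation is the usual one, but a single norm estimate shows that it is not inner: if it were, $\Phi$ would be bounded. The proof applies to any locally compact group, unimodular or not, provided the weight is bounded on an invariant neighborhood of the identity. We also obtain the same conclusion for symmetric weights on arbitrary locally compact groups.
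\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $G$ is a locally compact group with identity $e$, and integrals are taken against a left Haar measure. By a \emph{weight} we mean a measurable function $\omega:G\to(0,\infty)$, bounded on compact sets, with $\omega(xy)\le\omega(x)\omega(y)$ for all $x,y\in G$. The \emph{Beurling algebra} $\Lw$ is the convolution algebra of functions $f$ for which
\[
\|f\|_\omega=\int|f(x)|\,\omega(x)\,dx<\infty .
\]
For $f,g\in\Lw$ and a Borel function $k$ with $k/\omega$ bounded, Fubini's theorem and left invariance give
\begin{equation}\label{conv}
\int k(w)\,(f*g)(w)\,dw=\iint k(xy)f(x)g(y)\,dx\,dy .
\end{equation}

If $A$ is a Banach algebra, a linear map $D:A\to A^*$ is a \emph{derivation} when
\begin{equation}\label{der}
\la h,D(fg)\ra=\la gh,Df\ra+\la hf,Dg\ra\quad(f,g,h\in A).
\end{equation}
It is \emph{inner} when there is $\varphi\in A^*$ with
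\begin{equation}\label{inner}
\la g,Df\ra=\la gf-fg,\varphi\ra\quad(f,g\in A).
\end{equation}
These are the usual definitions, with the dual module actions written out. The algebra $A$ is \emph{weakly amenable} if all bounded derivations $A\to A^*$ are inner.

The notion goes back to Bade, Curtis and Dales \cite{BCD}. By a theorem of Johnson \cite{Johnson}, every group algebra $L^1(G)$ is weakly amenable. With a weight, an obstruction comes from continuous homomorphisms $\Phi$ of $G$ into the additive group $\bC$ such that, for some constant $C$,
\begin{equation}\label{growth}
|\Phi(x)|\le C\,\omega(x)\omega(x^{-1})\quad(x\in G).
\end{equation}
For Abelian $G$, the algebra $\Lw$ is weakly amenable exactly when the only such $\Phi$ is zero. This is due to Gr{\o}nb{\ae}k \cite{Gronbaek} for discrete groups and to Zhang \cite[Theorem~3.1]{Zhang} in general. For non-commutative discrete groups the condition is necessary but not sufficient \cite{Shepelska}.

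Call a set $B\subset G$ \emph{invariant} if $tBt^{-1}=B$ for all $t\in G$. An \emph{IN group} is one in which $e$ has a compact invariant neighborhood. Zhang \cite[Remark~3.2]{Zhang} showed that the obstruction persists for such groups if $\Phi$ does not vanish identically on that neighborhood. Shepelska and Zhang removed this restriction.

\begin{theorem}[{\cite[Theorem~2.2]{SZ}}]\label{SZthm}
If $\omega$ is a weight on an IN group $G$, and a non-zero continuous homomorphism $\Phi:G\to\bC$ satisfies \eqref{growth}, then $\Lw$ is not weakly amenable.
\end{theorem}

The proof in \cite{SZ}, which is the only one we know of, uses the derivation $D$ introduced in \cite{Zhang}. Most of the work lies in showing that $D$ is not inner. The dual of $\Lw$ is identified with $L^\infty(G,1/\omega)$, and the equation expressing innerness is evaluated at a single point of $G$. Since this equation holds only locally almost everywhere, both sides must first be shown to be continuous. One side is treated through continuity of translation in $L^1(G)$, and the other through \cite[Proposition~7.17]{DL}. A change of variables, valid because IN groups are unimodular, then makes the inner side vanish.

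We keep the derivation and replace this argument by an estimate. The right side of \eqref{inner} is controlled by the norms of the two \emph{products} $f*g$ and $g*f$. If $f$ and $g$ are probability densities concentrated near $t$ and $t^{-1}$, both products live in a fixed invariant neighborhood of $e$, so their norms are bounded independently of $t$. Yet $\la g,Df\ra$ is close to $\Phi(t)$, which is unbounded. No continuity statements, description of the dual space, or unimodularity are needed.

The integral kernel of $D$ and the inequality showing that $D$ is bounded are taken from \cite{Zhang,SZ}, and we verify them here in full. Such kernels are studied further in \cite{MR}. The closest precedent for our estimate is the proof of a different criterion, \cite[Theorem~2.3]{SZ}, where an inner derivation is excluded by almost everywhere bounds along conjugacy classes.

Section~\ref{main} contains the whole proof of Theorem~\ref{SZthm}, under a weaker hypothesis on $G$. Section~\ref{symm}, which is not needed for that proof, treats symmetric weights on arbitrary groups.

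\section{Ruling out weak amenability on IN groups}\label{main}

We write $\chi_B$ for the characteristic function of $B$. The \emph{uniform density} on a compact set $X$ with non-empty interior is $\chi_X$ divided by the measure of $X$. It has integral $1$ and belongs to $\Lw$.

\begin{lemma}\label{lemma}
Let $B\subset G$ be open and invariant, and let $\Phi:G\to\bC$ be a continuous homomorphism. Assume that, for some constant $K$,
\begin{equation}\label{bound}
|\Phi(x)|\le K\omega(x)\omega(y)\quad\text{whenever } xy\in B .
\end{equation}
Then a bounded derivation $D:\Lw\to\Lw^*$ is defined by
\begin{equation}\label{D}
\la g,Df\ra=\iint\chi_B(xy)\,\Phi(x)f(x)g(y)\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bound}, $|\la g,Df\ra|\le K\|f\|_\omega\|g\|_\omega$. Since $xyz$ and $yzx$ are conjugate,
\[
\chi_B(xyz)\Phi(xy)=\chi_B(xyz)\Phi(x)+\chi_B(yzx)\Phi(y),
\]
and each of the three terms has modulus at most $K\omega(x)\omega(y)\omega(z)$. Multiply by $f(x)g(y)h(z)$ and integrate. By \eqref{conv}, the result is
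\[
\la h,D(f*g)\ra=\la g*h,Df\ra+\la h*f,Dg\ra . \qedhere
\]
\end{proof}

Weights are bounded on compact sets, so the following contains Theorem~\ref{SZthm}.

\begin{theorem}\label{mainthm}
Let $\omega$ be a weight on a locally compact group $G$, bounded on some invariant neighborhood $U$ of $e$. If a non-zero continuous homomorphism $\Phi:G\to\bC$ satisfies \eqref{growth}, then $\Lw$ is not weakly amenable.
\end{theorem}

\begin{proof}
Let $B$ be the interior of $U\cap U^{-1}$, which is invariant, and put $M=\sup_U\omega$. If $xy\in B$, then $\omega(x^{-1})\le\omega(y)\,\omega((xy)^{-1})\le M\omega(y)$. Hence \eqref{bound} holds with $K=CM$, and \eqref{D} defines a bounded derivation $D$.

Suppose that $D$ is inner, with $\varphi$ as in \eqref{inner}. Choose a compact neighborhood $V$ of $e$ such that $V^2\subset B$ and $|\Phi|\le1$ on $V$. Given $t\in G$, let $f$ and $g$ be the uniform densities on $tV$ and $Vt^{-1}$. We have
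\[
(tV)(Vt^{-1})\subset tBt^{-1}=B,\qquad (Vt^{-1})(tV)\subset B .
\]
Thus $f*g$ and $g*f$ are non-negative, have integral $1$ and vanish off $B$, so each has norm at most $M$. The first inclusion also shows that $\la g,Df\ra$ is the mean of $\Phi$ over $tV$, which is within $1$ of $\Phi(t)$. Therefore
\[
|\Phi(t)|\le1+|\la g*f-f*g,\varphi\ra|\le 1+2M\|\varphi\|\quad(t\in G).
\]
As $\Phi(t^n)=n\Phi(t)$, this forces $\Phi=0$, a contradiction.
\end{proof}

\begin{example}
Let $G$ be the group of maps $x\mapsto ax+b$ with $a>0$ and $b\in\mathbb R$, in its usual topology. It is not unimodular, hence not IN. The weight $\omega(a,b)=1+\max\{\ln a,0\}$ is bounded on the invariant neighborhood $\{(a,b):1/2<a<2\}$, and $\Phi(a,b)=\ln a$ satisfies \eqref{growth} with $C=1$. By Theorem~\ref{mainthm}, $\Lw$ is not weakly amenable.
\end{example}

\section{Beurling algebras with symmetric weights}\label{symm}

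When the weight is symmetric up to a constant, $\Phi$ itself supplies a suitable invariant set, and no assumption on $G$ is required. As in \cite[Remark~3.2]{Zhang}, we exploit the fact that $\Phi$ is non-zero somewhere on this set. We also use the standard observation that \eqref{inner} implies $\la f,Df\ra=0$; compare \cite{Gronbaek92}.

\begin{theorem}\label{symthm}
Let $\omega$ be a weight on a locally compact group $G$ such that $\omega(x^{-1})\le c\,\omega(x)$ for some constant $c$ and all $x\in G$. If a non-zero continuous homomorphism $\Phi:G\to\bC$ satisfies \eqref{growth}, then $\Lw$ is not weakly amenable.
\end{theorem}

\begin{proof}
After rescaling $\Phi$ and $C$, we may assume that $\Phi(t)=1$ for some $t$. The set $B=\{x:|\Phi(x)|<4\}$ is open and invariant. Put $K=c(C+4)$. Since $\omega(x)\omega(x^{-1})\ge\omega(e)\ge1$, we have
\[
|\Phi(x)|+4\le K\omega(x)^2\quad(x\in G).
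\]
If $xy\in B$, then also $|\Phi(x)|\le|\Phi(y)|+4\le K\omega(y)^2$. The geometric mean of these two bounds for $|\Phi(x)|$ gives \eqref{bound}, so \eqref{D} defines a bounded derivation $D$.

Let $f$ be the uniform density on a compact neighborhood $X$ of $t$ on which $|\Phi-1|\le1/2$. Then $X^2\subset B$, so $\la f,Df\ra$ is the mean of $\Phi$ over $X$. This is non-zero, and hence $D$ is not inner.
\end{proof}

Suppose that $G$ is generated by a compact symmetric neighborhood $W$ of $e$, and let $|x|$ be the least $n\ge0$ with $x\in W^n$. For $\alpha\ge0$, the function $\omega_\alpha(x)=(1+|x|)^\alpha$ is a symmetric weight. The estimate below appears in the proof of \cite[Theorem~3.4]{SZ2}, for groups with relatively compact conjugacy classes.

\begin{corollary}
If a compactly generated locally compact group $G$ admits a non-zero continuous homomorphism $\Phi:G\to\bC$, then $L^1(G,\omega_\alpha)$ is not weakly amenable for any $\alpha\ge1/2$. This applies to every compactly generated group that is not unimodular.
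\end{corollary}

\begin{proof}
With $C=\max_W|\Phi|$ we have $|\Phi(x)|\le C|x|\le C\omega_\alpha(x)\omega_\alpha(x^{-1})$, so Theorem~\ref{symthm} applies. For the last assertion, take $\Phi$ to be the logarithm of the modular function.
\end{proof}

We do not know whether the conclusion of Theorem~\ref{SZthm} holds for every weight on every locally compact group.

\end{document}
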